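\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\mathrm{d}}

\title[Sharp interpolation on the infinite-dimensional torus]{Sharp interpolation between Hardy spaces of the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Riesz--Thorin theorem is false for the Hardy spaces $H^p(\bT^\infty)$. We find its optimal replacement for conjugate exponents $p$ and $q$: an operator that is bounded on $H^p(\bT^\infty)$ and $H^q(\bT^\infty)$ becomes bounded on $H^2(\bT^\infty)$ after a dilation of radius $(4/pq)^{1/4}$, and no larger radius works. This gives the logarithmic asymptotics of the interpolation constant for Dirichlet polynomials of length $N$. We also show that the interpolation constant of $\bT^d$ is at most the square root of the norm of the Riesz projection, and that the resulting exponential rate is asymptotically sharp as $p\to2$. For Gaussian measure we find the optimal radius for all exponents in $[1,2]$, and we prove that the same formula fails above $2$.
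\end{abstract}
\maketitle

\section{Introduction}

Give $\bT^\infty$ its Haar probability measure. For $\chi=(\chi_1,\chi_2,\dots)\in\bT^\infty$, let $n\mapsto\chi(n)$ be the completely multiplicative function whose value at the $j$th prime is $\chi_j$. By a \emph{polynomial} we mean a finite sum
$$f(\chi)=\sum_{n\geq1}\widehat f(n)\chi(n),$$
and for $1\leq p<\infty$ the Hardy space $H^p(\bT^\infty)$ is the closure of the polynomials in $L^p(\bT^\infty)$. Replacing $\chi(n)$ by $n^{-s}$ turns it into the Hardy space of Dirichlet series. An \emph{operator} will be a linear map $T$ from the polynomials to $L^1$. We let $\norm{T}_{p\to p}$ be the supremum of $\norm{Tf}_p/\norm{f}_p$, and say that $T$ is bounded on $H^p$ if this is finite.

A basic difficulty with these spaces is that estimates cannot be interpolated. Bayart and Masty\l o \cite{BM} showed that the usual interpolation formulas fail, and Brevig, Ortega-Cerd\`a and Seip \cite{BOS} found operators that are bounded only for finitely many even exponents. Andersson \cite{And} then proved that every closed subset of $[1,\infty)$ is the set of finite exponents at which some operator is bounded. In particular, bounds at two exponents never imply a bound at a third. These results leave open how much is lost, and hence what can be used in place of the Riesz--Thorin theorem.

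We measure the loss with the dilations
$$D_rf(\chi)=f(r\chi_1,r\chi_2,\dots)=\sum_{n\geq1}r^{\Omega(n)}\widehat f(n)\chi(n),\qquad0<r\leq1,$$
where $\Omega(n)$ is the number of prime factors of $n$, counted with multiplicity. This is the scale on which different Hardy spaces are compared. Indeed, Weissler's inequality \cite{Wei}, extended to $\bT^\infty$ by Bayart \cite{Bay}, says that
\begin{equation}\label{eq:weissler}
\norm{D_rf}_t\leq\norm{f}_s\qquad\text{if }s\leq t\text{ and }r^2\leq s/t.
\end{equation}
Our main result determines the loss exactly for conjugate exponents.

\begin{theorem}\label{thm:main}
Let $1<p<2$, let $1/p+1/q=1$, and set
$$r_p=\Bigl(\frac{4}{pq}\Bigr)^{1/4}.$$
\begin{enumerate}[(i)]
\item If $T$ is bounded on $H^p(\bT^\infty)$ and on $H^q(\bT^\infty)$, then for $0<r\leq r_p$
$$\norm{TD_r}_{2\to2}\leq\norm{T}_{p\to p}^{1/2}\norm{T}_{q\to q}^{1/2}.$$
\item There is an operator $T$ that maps each of $H^p(\bT^\infty)$ and $H^q(\bT^\infty)$ boundedly into itself, such that $TD_r$ is unbounded on $H^2(\bT^\infty)$ for every $r_p<r\leq1$.
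\end{enumerate}
\end{theorem}

In terms of coefficients, part (i) reads
$$\norm{Tf}_2^2\leq\norm{T}_{p\to p}\norm{T}_{q\to q}\sum_{n\geq1}\abs{\widehat f(n)}^2\Bigl(\frac{\sqrt{pq}}{2}\Bigr)^{\Omega(n)}.$$
If $\varepsilon=1/p-1/2$, then $r_p=(1-4\varepsilon^2)^{1/4}$, while \eqref{eq:weissler} and the bound on $H^q$ give only the radius $(1-2\varepsilon)^{1/2}$. Thus the true loss is of second order in $\varepsilon$.

The proof also tells us what interpolation costs for Dirichlet polynomials of a given length. Let $K_N(p)$ be the supremum of $\norm{Tf}_2/\norm{f}_2$, taken over all $T$ that are contractions on both $H^p(\bT^\infty)$ and $H^q(\bT^\infty)$ and all nonzero $f=\sum_{n\leq N}\widehat f(n)\chi(n)$.

\begin{corollary}\label{cor:length}
For fixed $1<p<2$,
$$K_N(p)=\exp\left(\Bigl(\frac14\log\frac{pq}{4}+o(1)\Bigr)\frac{\log N}{\log\log N}\right)\qquad\text{as }N\to\infty.$$
\end{corollary}

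On $\bT^d$ the best interpolation constant is $e^{(\alpha+o(1))d}$ for some $\alpha>0$, by \cite[Theorem 3.1]{And}. For conjugate exponents, the argument given there bounds $\alpha$ by $\log\csc(\pi/p)$, the logarithm of the norm of the Riesz projection. We halve this bound and prove that the factor $1/2$ is optimal as $p\to2$ (Theorem \ref{thm:finite}).

For general exponents with $1/p=(1-\theta)/p_1+\theta/p_2$, the radius corresponding to $r_p$ is
\begin{equation}\label{eq:radius}
\fr(p_1,p,p_2)=\Bigl(\frac{p}{p_1^{1-\theta}p_2^\theta}\Bigr)^{1/2}<1.
\end{equation}
No larger radius ever works, and the examples that show this are asymptotically Gaussian. For holomorphic functions of Gaussian variables, we prove that \eqref{eq:radius} is the critical radius whenever $1\leq p_1<p<p_2\leq2$. If $p_1>2$, on the other hand, the critical radius is strictly smaller, both in the Gaussian setting and on $\bT^\infty$ (Theorem \ref{thm:general}). We have not determined the critical radius on $\bT^\infty$ outside the case of Theorem \ref{thm:main}.

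The proof of Theorem \ref{thm:main} has three steps. The first is a $TT^*$ argument, a concrete form of the principle that a Hilbert space lies halfway between a space and its dual (see \cite{Pis}). It shows that any bounded nonnegative multiplier from $L^q$ to $H^q$ can take the place of the Riesz projection, and that only its square root is lost. The second step produces such a multiplier from the recent theorem of Fu and Li \cite{FL}, which settled a conjecture of Brevig, Ortega-Cerd\`a, Seip and Zhao \cite{BOSZ}. In the third step we show that nothing has been wasted. As in \cite{And} we use operators of rank one, but we build them from point evaluations and outer functions. Sums of many variables were used earlier to study duality by Brevig \cite{Bre}, and their powers were used to compare norms by Defant and P\'erez \cite{DP}.

The other two theorems need different ideas. The lower bound on $\bT^d$ comes from superposing tensor products of perturbations of a power singularity. The Gaussian result comes from H\"ormander's estimate for the $\overline\partial$-equation with the weight $\abs{f}^{p-2}$. The condition $p\leq2$ is what makes $(2-p)\log\abs f$ plurisubharmonic.

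\subsection*{Organization.}
Theorem \ref{thm:main} and Corollary \ref{cor:length} are proved in Section \ref{sec:main}. Section \ref{sec:finite} treats $\bT^d$, and Section \ref{sec:general} treats general exponents.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Unless otherwise stated, $1<p<2$ and $q$ is the conjugate exponent. Given $\lambda:\bZ^+\to[0,\infty)$ and a trigonometric polynomial $f$ on $\bT^\infty$, we put
$$M_\lambda f(\chi)=\sum_{n\geq1}\lambda(n)\widehat f(n)\chi(n).$$
Thus $M_\lambda$ discards all the non-analytic frequencies of $f$.

\begin{lemma}\label{lem:TT}
Suppose that $\norm{M_\lambda f}_q\leq C\norm{f}_q$ for all trigonometric polynomials $f$. If $T$ is bounded on $H^p(\bT^\infty)$ and on $H^q(\bT^\infty)$, then
$$\norm{TM_{\sqrt\lambda}}_{2\to2}^2\leq C\norm{T}_{p\to p}\norm{T}_{q\to q}.$$
\end{lemma}

\begin{proof}
Assume first that $\lambda$ has finite support, so that $M_\lambda$ and $S=TM_{\sqrt\lambda}$ are defined on $L^1$. Let $e_n\in L^q$ be the image of $\chi\mapsto\chi(n)$ under $T$. For $g\in L^p$, define
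$$Jg(\chi)=\sum_n\lambda(n)\langle g,e_n\rangle\chi(n),\qquad\text{so that}\qquad TJg=\sum_n\lambda(n)\langle g,e_n\rangle e_n.$$
We have $\langle Jg,f\rangle=\langle g,TM_\lambda f\rangle$ for all $f\in L^q$, and therefore $\norm{Jg}_p\leq C\norm{T}_{q\to q}\norm{g}_p$. Since $Jg$ is a polynomial, it follows that the norm of $TJ$ on $L^p$ is at most $C\norm{T}_{p\to p}\norm{T}_{q\to q}$. The operator $TJ$ is symmetric, so the same bound holds on $L^q$. By the Riesz--Thorin theorem for the full Lebesgue spaces, it holds on $L^2$. There $TJ=SS^*$, which gives the claim.

In general, let $\kappa_j$ be the product of the Fej\'er kernels of order $j$ in the first $j$ variables, and put $\lambda_j=\lambda\widehat{\kappa_j}$. This function is nonnegative and finitely supported, and it satisfies the hypothesis with the same $C$. Since $\lambda_j\to\lambda$ pointwise, $TM_{\sqrt{\lambda_j}}f\to TM_{\sqrt\lambda}f$ in $L^2$ for each polynomial $f$.
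\end{proof}

Let $P$ be the Riesz projection on $\bT$. We shall use the two estimates
\begin{equation}\label{eq:riesz}
\norm{Pf}_q\leq\csc(\pi/p)\norm{f}_q\qquad\text{and}\qquad\norm{Pf}_{4/p}\leq\norm{f}_q,\qquad f\in L^q(\bT).
\end{equation}
The first is due to Hollenbeck and Verbitsky \cite{HV} and the second to Fu and Li \cite[Theorem 1.1]{FL}. For $d\geq0$, let $\Omega_d(n)$ count, with multiplicity, the prime factors of $n$ that are not among the first $d$ primes.

\begin{lemma}\label{lem:multiplier}
For each $d\geq0$, the function $\lambda(n)=r_p^{2\Omega_d(n)}$ satisfies the hypothesis of Lemma \ref{lem:TT} with $C=\csc^d(\pi/p)$.
\end{lemma}

\begin{proof}
Let $\rho=r_p^2$, so that $\rho^2=(4/p)/q<1$. In one variable, \eqref{eq:weissler} and \eqref{eq:riesz} give
$$\norm{D_\rho Pf}_q\leq\norm{Pf}_{4/p}\leq\norm{f}_q.$$
The operator $M_\lambda$ acts as $P$ in each of the first $d$ variables and as $D_\rho P$ in each of the others. A trigonometric polynomial involves finitely many variables, and by Fubini's theorem we may treat them one at a time.
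\end{proof}

We turn to lower bounds. Write $\norm{\phi}_t^*$ for the norm of a linear functional $\phi$ on $H^t$. For any exponents $1\leq p_1<p<p_2<\infty$ with $1/p=(1-\theta)/p_1+\theta/p_2$, set
$$\Delta(\phi;p_1,p,p_2)=\frac{\norm{\phi}_p^*}{(\norm{\phi}_{p_1}^*)^{1-\theta}(\norm{\phi}_{p_2}^*)^\theta}.$$
For functionals on the full Lebesgue spaces this ratio is at most $1$, by H\"older's inequality.

\begin{lemma}\label{lem:rank-one}
Let $1\leq p_1<p<p_2<\infty$ and $1\leq d\leq\infty$, and let $\phi\neq0$ be a bounded functional on $H^{p_1}(\bT^d)$. For each $c<1$ there is $g\in H^\infty(\bT)$ such that $Tf(\chi)=\phi(f)g(\chi_1)$ satisfies
$$\norm{T}_{p_1\to p_1}\leq1,\qquad\norm{T}_{p_2\to p_2}\leq1,\qquad\norm{T}_{p\to p}\geq c\,\Delta(\phi;p_1,p,p_2).$$
\end{lemma}

\begin{proof}
Put $a=\norm{\phi}_{p_1}^*$ and $b=\norm{\phi}_{p_2}^*$. As $0<b\leq a$, there is an arc $E$ whose normalized length satisfies $\abs E^{1/p_1-1/p_2}=b/a$. Then
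$$a\abs E^{1/p_1}=b\abs E^{1/p_2}=a^{1-\theta}b^\theta\abs E^{1/p}.$$
Let $g_\delta$ be an outer function with modulus $1$ on $E$ and modulus $\delta$ off $E$. As $\delta\to0$, we have $\norm{g_\delta}_t\to\abs E^{1/t}$ for every $t$. Since $\norm{T}_{t\to t}=\norm{\phi}_t^*\norm{g}_t$, a multiple of $g_\delta$ will do when $\delta$ is small.
\end{proof}

For positive integers $m$ and $n$, let $\phi_{m,n}(f)$ be the coefficient of $\zeta^m$ in
$$f(\zeta/\sqrt n,\dots,\zeta/\sqrt n,0,0,\dots),$$
where the first $n$ entries are equal. This functional sees only the $m$-homogeneous part of $f$ in the first $n$ variables. If $S_n(\chi)=(\chi_1+\dots+\chi_n)/\sqrt n$, then $\phi_{m,n}(S_n^m)=1$.

\begin{lemma}\label{lem:functional}
If $1\leq t<\infty$ and $n\geq tm$, then
$$\norm{\phi_{m,n}}_t^*\leq\Bigl(\frac{2e}{tm}\Bigr)^{m/2}e^{tm^2/(4n)}.$$
Moreover, if $n\geq qm$, then
$$\Delta(\phi_{m,n};p,2,q)\geq\tfrac12m^{-1/4}e^{-qm^2/(4n)}r_p^{-m}.$$
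\end{lemma}

\begin{proof}
The Cole--Gamelin estimate \cite{CG} states that $\abs{f(z)}^t\leq\norm{f}_t^t\prod_j(1-\abs{z_j}^2)^{-1}$ for $z$ in the polydisc. Put $x=tm/(2n)\leq1/2$. Cauchy's estimate on the circle $\abs\zeta^2=tm/2$ gives
$$\norm{\phi_{m,n}}_t^*\leq(tm/2)^{-m/2}(1-x)^{-n/t},$$
and the first claim follows from $-\log(1-x)\leq x+x^2$. Next,
$$\norm{S_n^m}_2^2=n^{-m}\sum_{\abs\alpha=m}\Bigl(\frac{m!}{\alpha!}\Bigr)^2\leq m!\leq e\sqrt m\,(m/e)^m.$$
Hence $\norm{\phi_{m,n}}_2^*\geq\frac12m^{-1/4}(e/m)^{m/2}$. We combine this with the first claim for $t=p$ and $t=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:TT} and \ref{lem:multiplier} with $d=0$ give (i) for $r=r_p$. Smaller radii follow because dilations are contractions on $H^2$.

For (ii), apply Lemma \ref{lem:rank-one} with $c=1/2$ to $\phi_{m,n}$, where $n=\lceil qm^2\rceil$. By Lemma \ref{lem:functional}, this gives contractions $T_m$ on $H^p$ and on $H^q$ with
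$$\norm{T_m}_{2\to2}\geq\tfrac18m^{-1/4}r_p^{-m}.$$
The operator $T=\sum_{m\geq1}m^{-2}T_m$ maps both spaces boundedly into themselves. The norm of $T_m$ on $H^2$ is attained at an $m$-homogeneous polynomial $f$, and for this $f$ we have $TD_rf=m^{-2}r^mT_mf$. Therefore $\norm{TD_r}_{2\to2}\geq\frac18m^{-9/4}(r/r_p)^m$ for all $m$, and the right-hand side tends to infinity if $r>r_p$.
\end{proof}

For the corollary we treat small and large primes separately, as is done in \cite{DP}.

\begin{proof}[Proof of Corollary \ref{cor:length}]
Let $y=\log N/(\log\log N)^2$, and let $d\leq y$ be the number of primes up to $y$. If $n\leq N$, then $\Omega_d(n)\leq\log N/\log y$. Lemmas \ref{lem:TT} and \ref{lem:multiplier} yield
$$\log K_N(p)\leq\frac y2\log\csc\frac\pi p+\frac{\log N}{\log y}\log\frac1{r_p},$$
which is the required upper bound.

For the lower bound, put $n=\lceil m\log m\rceil$, and take $m$ as large as possible such that the $m$th power of the $n$th prime is at most $N$. The logarithm of that prime is $(1+o(1))\log m$, so $m\sim\log N/\log\log N$. Every $m$-homogeneous polynomial in the first $n$ variables is admissible in the definition of $K_N(p)$. Since $m^2/n=o(m)$, Lemmas \ref{lem:rank-one} and \ref{lem:functional} give $K_N(p)\geq r_p^{-m}e^{o(m)}$.
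\end{proof}

\section{The finite-dimensional tori}\label{sec:finite}

Let $C_d(p)$ be the supremum of $\norm{T}_{2\to2}$ over all $T$ that are contractions on both $H^p(\bT^d)$ and $H^q(\bT^d)$. It is shown in the proof of \cite[Theorem 3.1]{And} that
\begin{equation}\label{eq:alpha}
\alpha(p):=\sup_{d\geq1}\frac{\log C_d(p)}d=\lim_{d\to\infty}\frac{\log C_d(p)}d.
\end{equation}

\begin{theorem}\label{thm:finite}
For $1<p<2$ and $d\geq1$ we have $C_d(p)\leq\csc^{d/2}(\pi/p)$. Moreover,
$$\alpha(p)\sim\frac12\log\csc\frac\pi p\sim\frac{\pi^2}4\Bigl(\frac1p-\frac12\Bigr)^2\qquad\text{as }p\to2.$$
\end{theorem}

The constant in the lower bound comes from a computation in one variable.

\begin{lemma}\label{lem:power}
For each $B_0<\pi^2/16$ there is a function $k$, holomorphic and zero-free near the closed unit disc, such that
$$\norm{k}_2=1\qquad\text{and}\qquad\norm{(I-P)(k\log\abs k)}_2^2>B_0.$$
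\end{lemma}

\begin{proof}
Let $0<s<1/2$, $\beta=\pi s/2$ and $k(z)=((1+z)/(1-z))^s$. On the circle $\arg k=\sigma\beta$, where $\sigma$ takes the values $\pm1$. Thus $\overline k=k\cos2\beta-i\sigma k\sin2\beta$, and
$$k\log\abs k=k\log k-i\sigma\beta k=k\log k+\frac{\beta}{\sin2\beta}(\overline k-k\cos2\beta).$$
Both $k$ and $k\log k$ belong to $H^2(\bT)$, and $k(0)=1$. Hence
$$\frac{\norm{(I-P)(k\log\abs k)}_2^2}{\norm k_2^2}=\Bigl(\frac\beta{\sin2\beta}\Bigr)^2\Bigl(1-\frac1{\norm k_2^2}\Bigr).$$
As $s\to1/2$ we have $\norm k_2\to\infty$, and the ratio tends to $\pi^2/16$. Fix $s$ such that it exceeds $B_0$. The functions $k_\rho(z)=k(\rho z)$ are bounded in $H^t(\bT)$ for some $t>2$, so $k_\rho\to k$ and $k_\rho\log\abs{k_\rho}\to k\log\abs k$ in $L^2$ as $\rho\to1$. The ratio is unchanged by scaling, so we may take $k_\rho/\norm{k_\rho}_2$ with $\rho$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
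An operator on $\bT^d$ extends to $\bT^\infty$ with the same norms if we first integrate out the remaining variables. The upper bound therefore follows from Lemmas \ref{lem:TT} and \ref{lem:multiplier}.

For the lower bound, fix $k$ as in Lemma \ref{lem:power}. Let $\bE$ denote expectation when the $\chi_j$ are independent with density $\abs k^2$. Define bounded functions on $\bT$ by
$$\psi=\log\abs k-c,\qquad a=\frac{P(k\psi)}k,\qquad b=\frac{(I-P)(k\psi)}k,$$
where $c=\bE\log\abs k$. Set $A=\bE\abs a^2$ and $B=\bE\abs b^2$, so that $B>B_0$. Since $P$ is an orthogonal projection that fixes $k$,
\begin{equation}\label{eq:moments}
\bE\psi=\bE a=\bE b=\bE a\overline b=0,\quad\bE\psi a=A,\quad\bE\psi b=B,\quad\bE\psi^2=A+B.
\end{equation}

Let $\varepsilon=1/p-1/2$ and $d=\lfloor1/(4\varepsilon^2)\rfloor$. Write $t_{-1}=p$, $t_0=2$ and $t_1=q$. For $\sigma\in\{-1,0,1\}$ we then have $1-2/t_\sigma=2\sigma\varepsilon$, and $(t_\sigma-2)\sqrt d\to2\sigma$ as $\varepsilon\to0$. Fix $L>0$ and define
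$$G_\sigma(\chi)=\int_{-L}^Le^{-A\tau^2/2}\prod_{j=1}^d\Bigl(1+\frac{i\tau a(\chi_j)-2\sigma b(\chi_j)}{\sqrt d}\Bigr)\dd\tau,\qquad\mu_\sigma=G_\sigma\prod_{j=1}^dk(\chi_j).$$
Since $P$ fixes $k$ and $ka$ and annihilates $kb$, the Riesz projection of $\bT^d$ sends each $\mu_\sigma$ to $\mu_0$. Thus $\mu_1$ and $\mu_{-1}$ both represent the functional $\langle\,\cdot\,,\mu_0\rangle$ on the Hardy spaces. Provided that $\mu_0\neq0$, which we will see holds for small $\varepsilon$, Lemma \ref{lem:rank-one} gives
\begin{equation}\label{eq:Cd-lower}
C_d(p)^2\geq\frac{\norm{\mu_0}_2^2}{\norm{\mu_1}_q\norm{\mu_{-1}}_p}.
\end{equation}

We compute the limit of this ratio. With $\Psi=\sum_{j\leq d}\psi(\chi_j)$,
\begin{equation}\label{eq:mu-norm}
\norm{\mu_\sigma}_{t_\sigma}=e^{2\sigma\varepsilon cd}\bigl(\bE\,e^{(t_\sigma-2)\Psi}\abs{G_\sigma}^{t_\sigma}\bigr)^{1/t_\sigma},
\end{equation}
and the factors $e^{\pm2\varepsilon cd}$ cancel in \eqref{eq:Cd-lower}. If $\xi$ is bounded with mean zero, then $\bE\abs{1+\xi/\sqrt d}^6=1+O(1/d)$. By independence and Minkowski's inequality, $\bE\abs{G_\sigma}^6$ therefore stays bounded as $\varepsilon\to0$. The same is true of $\bE\,e^{2(t_\sigma-2)\Psi}$. For $x\geq0$ and $t$ near $2$ we have $\abs{x^t-x^2}\leq C\abs{t-2}(1+x^3)$. By the Cauchy--Schwarz inequality, replacing $\abs{G_\sigma}^{t_\sigma}$ by $\abs{G_\sigma}^2$ thus changes the expectation in \eqref{eq:mu-norm} by $o(1)$.

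After this replacement we can expand the square and integrate one variable at a time. Write $\xi_\tau=i\tau a-2\sigma b$. Uniformly for $\tau,\tau'\in[-L,L]$, Taylor's formula and \eqref{eq:moments} give
\begin{align*}
\bE\,e^{(t_\sigma-2)\psi}&\Bigl(1+\frac{\xi_\tau}{\sqrt d}\Bigr)\Bigl(1+\frac{\overline{\xi_{\tau'}}}{\sqrt d}\Bigr)\\
&=1+\frac{2\sigma^2\bE\psi^2+2\sigma\bE\psi(\xi_\tau+\overline{\xi_{\tau'}})+\bE\xi_\tau\overline{\xi_{\tau'}}+o(1)}d\\
&=1+\frac{2\sigma^2(A-B)+2i\sigma A(\tau-\tau')+A\tau\tau'+o(1)}d.
\end{align*}
It follows that the expectation in \eqref{eq:mu-norm} tends to $e^{2\sigma^2(A-B)}I_L(\sigma)$, where
$$I_L(\sigma)=\int_{-2L}^{2L}(2L-\abs x)e^{-Ax^2/2+2i\sigma Ax}\,\dd x.$$
Here $I_L(0)>0$ and $I_L(1)=I_L(-1)$. Moreover $I_L(1)/I_L(0)\to e^{-2A}$ as $L\to\infty$; this is trivial if $A=0$, and otherwise follows from the Fourier transform of the Gaussian. Letting first $\varepsilon\to0$ and then $L\to\infty$ in \eqref{eq:Cd-lower}, we find that $\liminf\log C_d(p)\geq B$. By \eqref{eq:alpha} and the choice of $d$,
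$$\liminf_{p\to2}\frac{\alpha(p)}{\varepsilon^2}\geq4B>4B_0.$$
Now let $B_0\to\pi^2/16$. This matches the upper bound, since $\frac12\log\csc(\pi/p)=-\frac12\log\cos\pi\varepsilon\sim\pi^2\varepsilon^2/4$.
\end{proof}

\section{General exponents}\label{sec:general}

In this section $1\leq p_1<p<p_2<\infty$ are arbitrary and $1/p=(1-\theta)/p_1+\theta/p_2$. Let $R_\bT$ be the supremum of those $r$ for which $TD_r$ is bounded on $H^p(\bT^\infty)$ whenever $T$ is bounded on $H^{p_1}(\bT^\infty)$ and on $H^{p_2}(\bT^\infty)$.

Let $\gamma$ be the product of countably many copies of the probability measure $\pi^{-1}e^{-\abs z^2}\dd x\,\dd y$ on $\bC$. We define $R_\gamma$ in the same way, using linear maps from the holomorphic polynomials to $L^1(\gamma)$, the norms of $L^t(\gamma)$, and $D_rf(z)=f(rz)$. The inequality \eqref{eq:weissler} holds in this setting too, by a theorem of Janson \cite{Jan}.

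\begin{theorem}\label{thm:general}
Let $\fr$ be given by \eqref{eq:radius}.
\begin{enumerate}[(i)]
\item Both $R_\bT$ and $R_\gamma$ lie between $\sqrt{p/p_2}$ and $\fr(p_1,p,p_2)$.
\item If $p_2\leq2$, then $R_\gamma=\fr(p_1,p,p_2)$.
\item If $p_1>2$, then both $R_\bT$ and $R_\gamma$ are at most
$$\fr(p_1,p,p_2)\,\fr(2,p_1,p)^{1-\theta}<\fr(p_1,p,p_2).$$
\end{enumerate}
\end{theorem}

The main point is the following lemma. As in Berndtsson's positivity theorem \cite{Ber}, we bound a second derivative by solving a $\overline\partial$-equation. Here the parameter is the exponent.

\begin{lemma}\label{lem:convex}
Let $V$ be the space of $m$-homogeneous holomorphic polynomials on $\bC^d$, and let $\phi\neq0$ be a linear functional on $V$. Write $\norm\phi_t^*$ for its norm when $V$ carries the norm of $L^t(\gamma)$. Then
$$s\mapsto\log\norm\phi_{1/s}^*-\frac m2\log s$$
is convex on $[1/2,1]$.
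\end{lemma}

\begin{proof}
The function
$$\beta(s)=-\log\norm\phi_{1/s}^*=\min\{\log\norm g_{1/s}:g\in V,\ \phi(g)=1\}$$
is continuous. For each $s_0\in(1/2,1)$ we shall find a smooth function $H$ near $s_0$ with
\begin{equation}\label{eq:support}
H\geq\beta,\qquad H(s_0)=\beta(s_0),\qquad H''(s_0)\leq\frac m{2s_0^2}.
\end{equation}
This implies that $\beta(s)+\frac m2\log s$ is concave. Otherwise, on some interval $[s_1,s_2]$, we could subtract the chord and add $\delta(s-s_1)(s_2-s)$, with $\delta>0$ small, to get a function with an interior minimum. At that point \eqref{eq:support} would be violated.

Let $t_0=1/s_0$ and let $f$ be the minimizer at $s_0$. After scaling $\phi$, we may assume that $\norm f_{t_0}=1$. Put $w=\abs f^{t_0-2}$, and use the subscript $w$ for the inner product and norm of $L^2(w\,\dd\gamma)$. The first variation gives $\phi(g)=\int g\overline fw\,\dd\gamma$ for $g\in V$. Set
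$$\ell=\log\abs f-\int\abs f^{t_0}\log\abs f\,\dd\gamma,$$
and let $h$ be the orthogonal projection of $f\ell$ onto $V\cap L^2(w\,\dd\gamma)$. Then $\phi(h)=\langle f\ell,f\rangle_w=0$. Write
$$A=\norm h_w^2=\langle h,f\ell\rangle_w,\qquad B=\norm{f\ell-h}_w^2.$$
Thus $A+B$ is the variance of $\log\abs f$ under the probability measure $\abs f^{t_0}\dd\gamma$.

For $t=1/s$ near $t_0$, let $g_t=f-(t-t_0)h$, so that $\phi(g_t)=1$. Since $t<2$, H\"older's inequality gives
$$\beta(s)\leq\log\norm{g_t}_t\leq H(s):=\log\norm f_t+\frac12\log\frac{\int\abs{g_t}^2\abs f^{t-2}\dd\gamma}{\int\abs f^t\dd\gamma},$$
with equality at $s_0$. Local integrability of $\abs h^2\abs f^{t-2}$ is an open condition on $t$, by resolution of singularities or by the strong openness theorem \cite{GZ}. By homogeneity and compactness of the sphere, the integrals above are therefore finite and real analytic for $t$ near $t_0$. The numerator minus the denominator equals
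$$-2(t-t_0)\operatorname{Re}\int h\overline f\abs f^{t-2}\dd\gamma+(t-t_0)^2\int\abs h^2\abs f^{t-2}\dd\gamma=-A(t-t_0)^2+O(\abs{t-t_0}^3).$$
The second derivative of $\log\norm f_{1/s}$ at $s_0$ is $t_0^3(A+B)$. Since $t_0>1$, we obtain
$$H''(s_0)=t_0^3(A+B)-t_0^4A\leq t_0^3B.$$
It remains to prove that $B\leq m/(2t_0)$.

We use H\"ormander's theorem \cite{Hor} in the following form. Suppose that $\varphi(z)-\abs z^2$ is plurisubharmonic on $\bC^d$ and that $\eta=\sum_j\eta_j\dd\overline{z_j}$ is $\overline\partial$-closed. Then $\overline\partial v=\eta$ has a solution with
$$\int\abs v^2e^{-\varphi}\leq\int\sum_j\abs{\eta_j}^2e^{-\varphi},$$
provided that the right-hand side is finite. Since $t_0<2$, this applies with
$$\varphi=\abs z^2+(2-t_0)\log\abs f,\qquad\eta=\overline\partial(f\ell)=\tfrac12(f/\overline f)\,\overline{\partial f}.$$
The function $f\ell-v$ is entire and belongs to $L^2(w\,\dd\gamma)$. Its $m$-homogeneous part is obtained by averaging over the rotations $z\mapsto e^{i\tau}z$ against $e^{-im\tau}$. This averaging is a contraction on $L^2(w\,\dd\gamma)$ and fixes $f\ell$. Hence
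$$B\leq\norm v_w^2\leq\frac14\int\abs f^{t_0-2}\sum_j\abs{\partial_jf}^2\dd\gamma.$$
The function $F=\abs f^{t_0}$ is subharmonic and homogeneous of degree $mt_0$. Off the zeros of $f$ it satisfies $\sum_j\partial_j\overline\partial_jF=\frac{t_0^2}4\abs f^{t_0-2}\sum_j\abs{\partial_jf}^2$. Integrating by parts and using polar coordinates, we conclude that
\[B\leq\frac1{t_0^2}\int F(z)(\abs z^2-d)\,\dd\gamma=\frac1{t_0^2}\cdot\frac{mt_0}2=\frac m{2t_0}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We abbreviate $\fr=\fr(p_1,p,p_2)$ and $\Delta(\phi)=\Delta(\phi;p_1,p,p_2)$.

(i) If $r^2\leq p/p_2$, then $\norm{TD_rf}_p\leq\norm T_{p_2\to p_2}\norm f_p$ by \eqref{eq:weissler}. This gives the lower bound.

For the upper bound, put $N_t=(tm/(2e))^{m/2}$. In both settings there are $m$-homogeneous polynomials $u_m$ and functionals $\phi_m$, depending only on the $m$-homogeneous part in finitely many variables, such that
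\begin{equation}\label{eq:model}
\phi_m(u_m)=1,\qquad\norm{u_m}_t\leq e^{o(m)}N_t,\qquad\norm{\phi_m}_t^*\leq e^{o(m)}/N_t
\end{equation}
for $t\in\{2,p_1,p,p_2\}$. For $\gamma$, let $u_m=z_1^m$ and let $\phi_m(f)$ be the coefficient of $z_1^m$ in $f$. The map $f\mapsto\phi_m(f)u_m$ is an average of isometries and $\norm{u_m}_t^t=\Gamma(1+tm/2)$, so \eqref{eq:model} follows from Stirling's formula. On $\bT^\infty$, take $u_m=S_n^m$ and $\phi_m=\phi_{m,n}$. For fixed $m$, the central limit theorem and Khintchine's inequality give $\norm{S_n^m}_t^t\to\Gamma(1+tm/2)$ as $n\to\infty$. By Lemma \ref{lem:functional}, \eqref{eq:model} holds if $n=n(m)$ is large enough.

By \eqref{eq:model}, $\Delta(\phi_m)\geq e^{o(m)}\fr^{-m}$. The proof of Lemma \ref{lem:rank-one} works for $\gamma$ as well, with $g$ a multiple of an indicator function. Summing rank-one operators as in the proof of Theorem \ref{thm:main} (ii), we see that both radii are at most $\fr$.

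(ii) Assume that $\norm T_{p_j\to p_j}\leq1$ for $j=1,2$. Let $V$ be as in Lemma \ref{lem:convex}, and let $f\in V$ satisfy $\norm f_p=1$. By that lemma, every functional $\phi$ on $V$ satisfies
$$\norm\phi_p^*\leq\fr^{-m}(\norm\phi_{p_1}^*)^{1-\theta}(\norm\phi_{p_2}^*)^\theta\leq\fr^{-m}x^\theta\max\{\norm\phi_{p_1}^*,x^{-1}\norm\phi_{p_2}^*\},\qquad x>0.$$
By duality, $f=f_1+f_2$ with $f_1,f_2\in V$ and $\norm{f_1}_{p_1}+x\norm{f_2}_{p_2}\leq\fr^{-m}x^\theta$. We also have $\norm f_{p_1}\leq1$, and $\norm f_{p_2}\leq2^{m/2}$ by \eqref{eq:weissler}. The $K$-functional of the couple $(L^{p_1}(\gamma),L^{p_2}(\gamma))$ therefore satisfies
$$K(x,Tf)\leq\min\{2^{m/2}x,\ \fr^{-m}x^\theta,\ 1\}.$$
Now use the embedding $(L^{p_1},L^{p_2})_{\theta,1}\subset L^p$ \cite[Theorem 5.3.1]{BL}. Splitting the integral at $x=2^{-m/(2-2\theta)}$ and at $x=1$, we get
$$\norm{Tf}_p\leq C\int_0^\infty x^{-\theta}K(x,Tf)\frac{\dd x}x\leq C'(m+1)\fr^{-m},$$
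where $C'$ depends only on the exponents. Passing to a homogeneous part does not increase the $L^p(\gamma)$-norm. Hence, for $r<\fr$,
$$\norm{TD_r}_{p\to p}\leq C'\sum_{m\geq0}(m+1)(r/\fr)^m<\infty.$$

(iii) Let $n=\lceil(p/2)^{m/(1-2/p)}\rceil$, so that $n^{1/2}N_2\asymp n^{1/p}N_p$. Take $n$ copies of $u_m$ and of $\phi_m$ in disjoint blocks of variables, and let $U$ and $\Phi$ be their sums. Then $\Phi(U)=n$. The copies of $u_m$ are independent with mean zero, so Rosenthal's inequality \cite{Ros} gives
$$\norm U_p\leq C\bigl(n^{1/2}\norm{u_m}_2+n^{1/p}\norm{u_m}_p\bigr).$$
Consequently,
\begin{equation}\label{eq:Phi-lower}
\norm\Phi_p^*\geq e^{o(m)}n^{1-1/p}/N_p.
\end{equation}

Let $Q_j$ be the conditional expectation onto the $j$th block, followed by averaging over the rotations $z\mapsto e^{i\tau}z$ against $e^{-im\tau}$. The $Q_j$ are contractions on $L^\infty$, and for $m\geq1$ they are mutually orthogonal projections on $L^2$. Interpolation between the full Lebesgue spaces gives $\sum_j\norm{Q_jf}_t^t\leq\norm f_t^t$ for $t\geq2$. Since $\abs{\Phi(f)}\leq\norm{\phi_m}_t^*\sum_j\norm{Q_jf}_t$, we obtain
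\begin{equation}\label{eq:Phi-upper}
\norm\Phi_t^*\leq e^{o(m)}n^{1-1/t}/N_t,\qquad t\in\{2,p_2\}.
\end{equation}
At $p_1$ we gain by using the bound at $2$. Write $1/p_1=(1-\vartheta)/2+\vartheta/p$. Then $n^{1/2-1/p_1}\asymp(p/2)^{\vartheta m/2}$, and so
$$\norm\Phi_{p_1}^*\leq\norm\Phi_2^*\leq e^{o(m)}\frac{n^{1/2}}{N_2}=e^{o(m)}\,\fr(2,p_1,p)^m\,\frac{n^{1-1/p_1}}{N_{p_1}}.$$
When we combine this with \eqref{eq:Phi-lower} and \eqref{eq:Phi-upper}, the powers of $n$ cancel, and
$$\Delta(\Phi)\geq e^{o(m)}\bigl(\fr\cdot\fr(2,p_1,p)^{1-\theta}\bigr)^{-m}.$$
We conclude as in (i).
\end{proof}

\end{document}
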